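# The symplectic structure of rational Lax pair systems for simple Lie algebras.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Lax matrices that are rational in the spectral parameter and take values in an arbitrary simple Lie algebra. We write the Kirillov form as $\sum\delta\lambda_i\wedge\delta\mu_i$, with exactly one point of the spectral curve for each degree of freedom. These points are algebraic functions on phase space. We then prove that, on generic orbits of total pole order at least two, separated variables with rational symmetric functions exist only for $\mathfrak{sl}_N$. For every other simple Lie algebra there is therefore no separating polynomial of Sklyanin's type.

## 1. Introduction.

For $N\times N$ rational Lax matrices, the poles of a normalized eigenvector provide separated variables [1]. Babelon and Talon [2], using the method of Krichever and Phong [3], proved that they are Darboux coordinates for the Kirillov form. An earlier treatment is due to Adams, Harnad and Hurtubise [4]. The result has been extended to base curves of higher genus [5] and, recently, to connections and singular spectral curves [6, 7]. All these works concern $GL_N$ or $SL_N$. There the Liouville tori are Jacobians, and the coordinates $\lambda_i$ are the roots of a polynomial $B(\lambda)$ built rationally from the Lax matrix.

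For other Lie algebras the eigenvector has too many poles. Hurtubise and Markman [8] expressed the symplectic form through such a redundant divisor, and Hurtubise [9] points out that natural separating coordinates are then missing. For Hitchin systems of classical groups, Sheinman and Wang [10] take the right number of points of the spectral curve as coordinates and obtain the canonical form. They observe that the Abel–Prym map cannot in general be inverted. To our knowledge it has remained open whether some other construction, perhaps on another curve, could supply a polynomial $B$.

We prove two results for Lax matrices of total pole order at least two.

* The formula of [2] holds for every simple Lie algebra and every coadjoint orbit with regular leading coefficients, semisimple or not. It involves one point per degree of freedom, and the points are algebraic functions on phase space (Proposition 3).
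* On generic orbits, separated variables with rational symmetric functions exist if and only if the algebra is $\mathfrak{sl}_N$ (Proposition 8). No assumption is made on the separating curves or on the surface containing them.

The first proof uses the spectrality of Bäcklund transformations, due to Kuznetsov and Sklyanin [11], in the form of Hecke modifications [12]. For $GL_N$, the relation between separated variables and modifications of a Hitchin section is discussed in [7]. The second proof has antecedents in the study of Prym varieties that are not Jacobians [13], of their polarization types [14], and in the use of matroids to test degenerations [15]. Separation would identify the Liouville tori with Jacobians only up to an unknown isogeny, and we control this isogeny by monodromy.

## 2. The setup.

Let $\mathfrak g$ be a simple complex Lie algebra of rank $r$, with adjoint group $G$, maximal torus $T$, Cartan subalgebra $\mathfrak t$ and Weyl group $W$. Let $\nu$ be the number of positive roots. We identify $\mathfrak t$ with its dual by the invariant form $(\,,)$ for which long roots have square length 2, and we write $\mathfrak t_{\mathbb Q}$ for the rational span of the roots. The basic invariant polynomials $\chi=(\chi_1,\dots,\chi_r)$ have degrees $d_j\ge2$, with $\sum d_j=\nu+r$.

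Fix a regular element $L_0\in\mathfrak t$ and a polynomial $a(\lambda)=\prod_k(\lambda-a_k)^{m_k}$ of degree $m\ge2$. The Lax matrices are
$$L(\lambda)=L_0+\sum_kL_k(\lambda)=\frac{P(\lambda)}{a(\lambda)},\qquad P=L_0\lambda^m+\cdots\in\mathfrak g[\lambda],$$
where $L_k$ is the polar part at $a_k$. A coadjoint orbit $\mathcal O$ is given by $L_k=(g_kA_kg_k^{-1})_-$. Here $g_k$ is a $G$-valued function holomorphic at $a_k$, and $A_k$ is a fixed polar part of order $m_k$. We assume that the leading coefficient of $A_k$ is regular, meaning that its centralizer has dimension $r$. The Kirillov form is
$$\omega=-\delta\theta,\qquad \theta=\sum_k\operatorname{Res}_{a_k}(A_k,g_k^{-1}\delta g_k)\,d\lambda .\tag{1}$$
For matrices this is the form used in [2].

We use the following results of Kostant [16]. Let $\mathfrak b=\mathfrak t\oplus\mathfrak n$ be the Borel subalgebra, and let $f$ be the sum of the negative simple root vectors. There is an affine subspace $\mathcal S\subset f+\mathfrak b$ with three properties:

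* $\chi:\mathcal S\to\mathbb C^r$ is an isomorphism.
* Conjugation $\exp(\mathfrak n)\times\mathcal S\to f+\mathfrak b$ is an isomorphism.
* Conjugation maps $G\times\mathcal S$ smoothly onto the regular elements.

The conserved quantities are the coefficients of $b=\chi(P)$. They range over the affine space
$$\mathcal B=\{b:\ b_j(\lambda)=\chi_j(L_0)\lambda^{md_j}+\text{lower terms}\}.$$
By Kostant's results, $\mathcal O$ is defined by requiring that the $P(a_k)$ be regular and fixing $b$ modulo $a$. Its dimension is $2m\nu$.

The torus $T$ acts by conjugation, with moment the $\mathfrak t$-component of $\sum_k\operatorname{Res}_{a_k}L$. Since $L_0$ is regular, fixing the moment amounts to fixing the coefficient of $\lambda^{md_j-1}$ in each $b_j$. Let $c$ denote these coefficients together with $b\bmod a$. The fibre $B_c$ of the linear projection $b\mapsto c$ has tangent vectors
$$v=(v_j),\qquad v_j=a(\lambda)\times\big(\text{polynomial of degree}\le m(d_j-1)-2\big).\tag{2}$$
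Its dimension is
$$n=m\nu-r .$$
The Hamiltonian reduction of $\mathcal O$ by $T$ has dimension $2n$. Since $m\ge2$, evaluation at any $\lambda\ne a_k$ maps $B_c$ onto $\mathbb C^r$.

**Proposition 1.** *The Lax matrices with $P=L_0\lambda^m+f+Y(\lambda)$, where $Y\in\mathfrak b[\lambda]$ and $\deg Y<m$, are mapped isomorphically onto $\mathcal B$ by $L\mapsto b$. The inverse map $s$ satisfies $s^*\omega=0$ on each $B_c$.*

**Proof.** Both spaces have dimension $m(\nu+r)$. Let $\rho$ be the half sum of the positive coroots. The map intertwines the actions
$$P(\lambda)\mapsto t^m\operatorname{Ad}(t^{m\rho})P(\lambda/t),\qquad b_j(\lambda)\mapsto t^{md_j}b_j(\lambda/t)$$
of $\mathbb C^*$, and all weights are positive. It is therefore enough to show that its differential is injective at the fixed point $P_0=L_0\lambda^m+f$.

By Kostant's second property, a vector in the kernel has the form $[X(\lambda),P_0(\lambda)]$ with $X\in\mathfrak n[\lambda]$. Since $\operatorname{ad}L_0$ is injective on $\mathfrak n$, this has degree at least $m$ unless $X=0$. Hence the kernel is zero.

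Along $s(B_c)$, the same property lets us take $g_k$ in $\exp(\mathfrak n)$ and $A_k=(\sigma_k/a)_-$, where $\sigma_k$ is the $\mathcal S$-valued jet determined by $c$. As $(\mathfrak b,\mathfrak n)=0$, we get
$$\theta=\sum_k\operatorname{Res}_{a_k}(f,g_k^{-1}\delta g_k)\,d\lambda/a .$$
This form is closed because $(f,[\mathfrak n,\mathfrak n])=0$. ∎

For $m=1$ this section is Kostant's Hessenberg section [17].

We shall use a standard fact: an irreducible family with a section through smooth points of its fibres has irreducible generic fibre. By Proposition 1, the generic fibres of $L\mapsto b$ and of $L\mapsto c$ are irreducible. The torus acts freely along $s(B_c)$, so for any $c$ the reduced space has a unique component through $s(B_c)$. We call this component $M_c$ and consider it up to birational equivalence. For generic $c$ it is the whole reduced space.

The spectral data are carried by the cameral curve
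$$\Sigma_b=\{(\lambda,H)\in\mathbb C\times\mathfrak t:\ \chi(H)=b(\lambda)\},\qquad h=H/a(\lambda).$$
We complete it by the $|W|$ unramified points above $\infty$, where $h\in WL_0$.

This curve is irreducible for generic $b\in B_c$, whatever $c$ is. Indeed, away from the $a_k$, the total space of the family is an affine bundle over the space of pairs $(\lambda,H)$, and the point $(\infty,L_0)$ gives a section.

Fix a nonzero cocharacter $\xi$ of $T$ and put $\mu=(\xi,h)$. The pair $(\lambda,\mu)$ lies on the spectral curve
$$R(\lambda,\mu;b)\equiv\prod_{\xi'\in W\xi}\big(\mu-(\xi',h)\big)=0 .\tag{3}$$
Up to a constant factor, $\mu$ is an eigenvalue of $L(\lambda)$ in the irreducible representation with an extremal weight proportional to $\xi$.

## 3. Symplectic form.

Let $\mathcal X$ be the variety of data $(b;p_1,\dots,p_n)$, with $b\in B_c$ generic and $p_i=(\lambda_i,h_i)\in\Sigma_b$. We take the $\lambda_i$ finite, distinct and different from the $a_k$, and the $h_i$ regular. This variety is irreducible of dimension $2n$. The differential $\delta$ acts on $\mathcal X$ at fixed $\lambda$.

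Put $L=s(b)$. Near $\lambda_i$ write $L=u_i\,h(\lambda)\,u_i^{-1}$, with $u_i$ holomorphic and $h(\lambda_i)=h_i$. Near $\infty$ write $L=u_\infty h_\infty u_\infty^{-1}$, with $u_\infty(\infty)=1$ and $h_\infty(\infty)=L_0$.

We look for a rational $G$-valued function $\gamma(\lambda)$, regular away from the $\lambda_i$ and $\infty$, such that
$$\gamma=\varphi_i\,(\lambda-\lambda_i)^{\xi}\,u_i^{-1}\ \text{ near }\lambda_i,\qquad \gamma=\varphi_\infty\,\lambda^{n\xi}\,u_\infty^{-1}\ \text{ near }\infty .\tag{4}$$
Here the $\varphi$'s are holomorphic $G$-valued functions and $\varphi_\infty(\infty)=1$. These conditions do not depend on the choice of the $u$'s.

**Proposition 2.** *On a dense open subset of $\mathcal X$, the function $\gamma$ exists, is unique and depends algebraically on the data. The formula $L'=\gamma L\gamma^{-1}$ defines a rational map $\Phi:\mathcal X\dashrightarrow M_c$ which preserves $b$.*

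**Proof.** Conditions (4) ask for a trivialization of the $G$-bundle obtained by regluing the trivial bundle at the $\lambda_i$ and at $\infty$. Triviality on $\mathbb P^1$ is a Zariski open condition. A trivialization is unique up to a constant, which is fixed by $\varphi_\infty(\infty)=1$. So it suffices to find one point of $\mathcal X$ where $\gamma$ exists.

Choose a circle enclosing the $a_k$, on and outside which $u_\infty$ is holomorphic. Take the $\lambda_i$ large, with $h_i=h_\infty(\lambda_i)$ and $u_i=u_\infty$. On the circle, the function
$$F=u_\infty\prod_i(1-\lambda/\lambda_i)^\xi\,u_\infty^{-1}$$
tends to 1 as the $\lambda_i\to\infty$. It therefore has a Birkhoff factorization $F=F_-^{-1}F_+$ with $F_\pm$ close to 1 and $F_-(\infty)=1$. The function equal to $F_+$ inside the circle and to $F_-F$ outside satisfies (4), after left multiplication by a constant in $T$.

By (4), $L'$ is regular at the $\lambda_i$ and equals $L_0$ at $\infty$. It has the same $b$ as $L$, and it lies in $\mathcal O$, with $g_k$ replaced by $\gamma g_k$. In the limit above, $L'$ is $T$-conjugate to a matrix tending to $s(b)$. So it lies in the component $M_c$, where $T$ acts freely. ∎

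**Proposition 3.** *For every simple $\mathfrak g$, every $c$ and every $\xi\neq0$, the map $\Phi$ is dominant and generically finite, and*
$$\Phi^*\omega=\sum_{i=1}^{n}\delta\lambda_i\wedge\delta\mu_i,\qquad \mu_i=(\xi,h_i).\tag{5}$$
*Thus the $(\lambda_i,\mu_i)$ are algebraic Darboux coordinates on $M_c$, and each pair satisfies $R(\lambda_i,\mu_i;b)=0$.*

**Proof.** Replacing $g_k$ by $\gamma g_k$ in (1) gives
$$\theta'-\theta=\sum_k\operatorname{Res}_{a_k}K,\qquad K=(L,\gamma^{-1}\delta\gamma)\,d\lambda .$$
The form $K$ is rational in $\lambda$, and its other poles are at the $\lambda_i$ and at $\infty$.

Near $\lambda_i$ we use (4) and the fact that $h$ commutes with $(\lambda-\lambda_i)^\xi$. This gives
$$K=\Big[(h,\varphi_i^{-1}\delta\varphi_i-u_i^{-1}\delta u_i)-(h,\xi)\frac{\delta\lambda_i}{\lambda-\lambda_i}\Big]d\lambda .$$
The first term is holomorphic, so the residue is $-\mu_i\,\delta\lambda_i$.

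Near $\infty$, write $\varphi_\infty=\exp(\varphi^{(1)}/\lambda+\cdots)$ and $u_\infty=\exp(u^{(1)}/\lambda+\cdots)$. Then
$$K=(h_\infty,\varphi_\infty^{-1}\delta\varphi_\infty-u_\infty^{-1}\delta u_\infty)\,d\lambda=\Big[\frac{\delta(L_0,\varphi^{(1)}-u^{(1)})}{\lambda}+O(\lambda^{-2})\Big]d\lambda ,$$
and this residue is $\delta$-exact.

The residue theorem now gives $\theta'-\theta=\sum\mu_i\,\delta\lambda_i$ up to an exact form. Since $\delta\theta=0$ by Proposition 1, we obtain (5).

In the local coordinates $(b,\lambda_1,\dots,\lambda_n)$, the form (5) is nondegenerate exactly when $\det\big(\delta_{v}\mu(p_i)\big)\neq0$, with $v$ running over a basis of the space (2). This holds for generic points $p_i$ provided the functions $\delta_v\mu$ are linearly independent on the irreducible curve $\Sigma_b$.

Suppose that $(\xi,\delta_vh)$ vanishes identically. Applying $W$ gives $(w\xi,\delta_vh)=0$ for all $w$. Hence $\delta_vh=0$, and so $v=0$. The form (5) is thus nondegenerate, and $\Phi$ is generically étale between varieties of the same dimension. ∎

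For $\mathfrak{sl}_N$ and the first fundamental coweight, (3) is the usual spectral curve and $n$ is its genus. Formula (5) then has the form found in [2].

## 4. Rational separation.

Let $\mathcal P$ be either $M_c$ or the unreduced orbit $\mathcal O$, and let $2n'$ be its dimension. A *rational separation* of $\mathcal P$ consists of an algebraic surface $S$, possibly reducible, a rational two-form $\sigma$ on $S$, and multivalued algebraic maps $q_1,\dots,q_{n'}$ from $\mathcal P$ to $S$, such that:

1. $\omega=\sum_iq_i^*\sigma$;
2. when $b$ is fixed, each $q_i$ stays on an algebraic curve in $S$;
3. the unordered set $\{q_1,\dots,q_{n'}\}$ is a rational function on $\mathcal P$.

Sklyanin's scheme is the case $q_i=(x_i,A(x_i))$, where the $x_i$ are the roots of a polynomial $B$, and the coefficients of $A$ and $B$ are rational on $\mathcal P$. The coordinates of Proposition 3 satisfy conditions 1 and 2.

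Let $\Delta$ be the product of all the roots, regarded as a polynomial in $\chi$. Let $\mathcal B^0\subset\mathcal B$ be the open set where the $2m\nu$ zeros of $\Delta(b(\lambda))$ are simple. There $\Sigma_b$ is smooth and connected, and its local monodromies are reflections. The spaces
$$V_b=\big(H^1(\Sigma_b,\mathbb Q)\otimes\mathfrak t_{\mathbb Q}\big)^W$$
form a local system of Hodge structures on $\mathcal B^0$. Each branch point lowers the Euler characteristic of the coefficient system $\mathfrak t_{\mathbb Q}$ by one, so $\dim V_b=2m\nu-2r=2n$.

We need one result on Higgs bundles [18]. For generic $b$, each component of the moduli space of $\mathcal O(m)$-twisted $G$-Higgs bundles on $\mathbb P^1$ with invariants $b$ is a torsor under an abelian variety. The fibre $M_b$ of $M_c$ is the open subset where the bundle is trivial. It is therefore birational to an abelian variety $J_b$ of dimension $n$.

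We also use the following elementary fact. A rational one-form on a smooth projective variety is holomorphic if and only if its pullback by a dominant rational map from a smooth projective variety is holomorphic.

**Proposition 4.** *Suppose that $M_c$ has a rational separation, with $c$ generic. Then over a dense open set $U\subset B_c$ there is a family of smooth projective curves $C_b$, possibly disconnected, and an isomorphism of local systems $H^1(C_b,\mathbb Q)\simeq V_b$ respecting Hodge structures. If a generic orbit $\mathcal O$ has a rational separation, the same holds for generic values of the moment.*

**Proof.** We first identify $H^1(J_b,\mathbb Q)$ with $V_b$. For $v$ as in (2), the $W$-equivariant differential $\delta_vh\,d\lambda$ is holomorphic on $\Sigma_b$. At finite points we have $\delta_vh=(d\chi_H)^{-1}(v/a)$. This has at most simple poles at the ramification points, where $d\lambda$ vanishes. At infinity $\delta_vh=O(\lambda^{-2})$.

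Pairing with $\xi$ embeds $V_b$ in $H^1(\Sigma_b,\mathbb Q)$. The forms $\eta_v=\delta_v\mu\,d\lambda$ span a space of dimension $n$, by the proof of Proposition 3. With their conjugates they therefore span the complexified image of $V_b$.

Let $\varpi_v$ be the restriction to $M_b$ of the contraction of $\omega$ with a lift of $v$. By (5), its pullback to $\Sigma_b^n$ is $-\sum_i\eta_v(p_i)$. Hence the $\varpi_v$ are holomorphic, and they form the whole space of holomorphic one-forms on $J_b$. So $\Phi$ identifies $H^1(J_b,\mathbb Q)$ with $V_b$.

The fibre $\mathcal P_b$ is birational to $J_b$, or to $J_b\times T$ in the unreduced case. In both cases a smooth projective model of it has the same $H^1$ as $J_b$.

Now let $Y$ be the closure of the union of the images of the maps $(q_i,b)$. Let $C_b$ be the smooth projective model of its fibre over $b$. Since $\omega$ is nondegenerate, $(q_1,\dots,q_{n'})$ is generically an immersion. By condition 2, it maps $\mathcal P_b$ locally isomorphically to a product of open pieces of $C_b$. Every component of $C_b$ occurs in this product, because $\mathcal P_b$ is irreducible.

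By condition 3, the map $\zeta\mapsto\sum q_i^*\zeta$ sends holomorphic differentials on $C_b$ to holomorphic one-forms on the model of $\mathcal P_b$. By the preceding paragraph it is injective.

Contract $\sigma$ with a lift of $v$ to $Y$ and restrict to $C_b$. This gives a meromorphic differential $\sigma_v$, independent of the lift. Condition 1 gives $\varpi_v=\sum q_i^*\sigma_v$. Pass to a finite cover of $\mathcal P_b$ on which the $q_i$ are single-valued. This cover dominates a product of components of $C_b$, so $\sigma_v$ is holomorphic.

The map $\zeta\mapsto\sum q_i^*\zeta$ is therefore bijective, and it identifies $H^1(C_b,\mathbb Q)$ with $H^1(J_b,\mathbb Q)$. Both identifications come from rational maps defined over the function field of the base. They are thus maps of local systems over a dense open set. ∎

## 5. Monodromy.

From now on $\mathfrak g$ is not of type $A$. Let $\Gamma$ be the monodromy group of $V$ over $\mathcal B^0$.

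By Poincaré duality, an element of $V_b$ is a cycle on the $\lambda$-sphere whose paths carry locally constant labels in $\mathfrak t_{\mathbb Q}$. A path may end at a branch point with reflection $s_\alpha$ if its label is a multiple of $\alpha$. Two crossing paths with labels $h,h'$ contribute $\pm(h,h')$ to the intersection form $\langle\,,\rangle$. This form is $\Gamma$-invariant and, up to sign, polarizes $V$.

Suppose that over a disc the monodromy of $\Sigma_b$ lies in the Weyl group of a subsystem $A_1$ or $A_2$ containing $\alpha$. The cover is then described by a plane curve of degree 2 or 3 over the disc. Label its sheets by the weights of the standard representation of the subsystem. This maps its cycles to $V_b$ and multiplies intersection numbers by $(\alpha,\alpha)/2$. With a suitable orientation, the Dehn twist along a cycle with image $v$ acts by the Picard–Lefschetz formula
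$$\tau_v(x)=x+\frac{2\langle x,v\rangle}{(\alpha,\alpha)}\,v .\tag{6}$$

We work near $b_0=\chi(H(\lambda))$, where $H=L_0\lambda^m+\cdots$ is a generic $\mathfrak t$-valued polynomial. The polynomials $(\alpha,H(\lambda))$, for $\alpha>0$, have altogether $m\nu$ distinct simple zeros. We call them *nodes*, denote their set by $E$, and write $\alpha_e$ for the root attached to $e\in E$.

For $b\in\mathcal B^0$ near $b_0$, each node splits into two branch points inside a small disc $D_e$. The cover is trivial outside these discs. The vanishing cycle $v_e$ is the boundary of $D_e$ with label $\alpha_e/2$. Put
$$x_e=\frac{2\langle\,\cdot\,,v_e\rangle}{(\alpha_e,\alpha_e)},\qquad \mathcal F=\Big\{u\in\mathbb Q^E:\ \sum_eu_e\alpha_e=0\Big\},\qquad \mathcal F_{\mathbb Z}=\mathcal F\cap\mathbb Z^E .$$
We call the elements of $\mathcal F$ *flows*. There are two kinds of *elementary* flows:

* a *pair* is $1_e-1_{e'}$, with $e\ne e'$ and $\alpha_e=\alpha_{e'}$;
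* a *triangle* is $1_e+1_{e'}-1_{e''}$, with $\alpha_e+\alpha_{e'}=\alpha_{e''}$.

By induction on the height of roots, the elementary flows generate $\mathcal F_{\mathbb Z}$.

**Proposition 5.** *The map $x=(x_e):V\to\mathbb Q^E$ has image $\mathcal F$, and its kernel is spanned by the $v_e$. The group $\Gamma$ contains:*

* *every $\tau_{v_e}$;*
* *for every pair, a transformation $\tau_w$ with $x(w)$ equal to that pair;*
* *if $\mathfrak g$ is simply laced, for all positive roots $\alpha,\beta,\alpha+\beta$, a transformation $\tau_w$ with $x(w)$ a triangle on these roots.*

*In each case $\tau_w$ is given by (6), with $\alpha$ one of the roots involved.*

**Proof.** The sum of the boundaries of the $D_e$, all labelled by the same $h$, is homologous to zero. The component of $h$ orthogonal to $\alpha_e$ bounds inside $D_e$. Hence
$$\sum_e\frac{2(h,\alpha_e)}{(\alpha_e,\alpha_e)}\,v_e=0\qquad(h\in\mathfrak t_{\mathbb Q}),\tag{7}$$
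which says that $x(V)\subset\mathcal F$.

Conversely, given $u\in\mathcal F$, join a base point to one branch point in each $D_e$ by a path labelled $u_e\alpha_e$. This is a cycle with image $\pm u$. So $x(V)=\mathcal F$, and (7) gives all the relations among the $v_e$. They span an isotropic subspace of dimension $n$, which must be the kernel of $x$.

Near $b_0$, the complement of $\mathcal B^0$ is a union of smooth hypersurfaces, one for each node. They are distinct, because the values of $b$ at two nodes can be varied independently. A small loop around a generic point of the hypersurface of $e$ has monodromy $\tau_{v_e}$.

Now deform $H$ through generic polynomials until it is close to a polynomial $H_1$ in which the two or three nodes have merged at a point $\lambda_0$. We keep the other nodes simple and distinct. This is possible because $m\ge2$, so that the value and the derivative of $H$ at $\lambda_0$ can be prescribed freely. Any two nodes with root $\alpha$ can be merged, since $(\alpha,H)$ is an arbitrary polynomial with given leading coefficient.

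Let $z_j(\lambda)$ be the values on $H(\lambda)$ of the weights of the standard representation of the subsystem $A_1$ or $A_2$ involved. Put $F(\lambda,z)=\prod_j(z-z_j(\lambda))$. The invariants $\chi(H)$ are polynomials in the coefficients of $F$ and in the component of $H$ orthogonal to the subsystem. Replacing $F$ by $F-\varepsilon$ therefore defines a family $b_\varepsilon$ in $\mathcal B$.

For $H=H_1$, the function $F$ has at $(\lambda_0,0)$ a singularity $A_3$ in the case of a pair and $D_4$ in the case of a triangle. The Milnor numbers are 3 and 4. For nearby generic $H$, the zero level of $F$ contains two or three nondegenerate critical points, namely the nodes. There is thus exactly one more critical point, nondegenerate and at a level $\varepsilon_*\neq0$.

Its vanishing cycle $w$ and those of the merging nodes form a distinguished basis. The Dynkin diagram of such a basis is connected, and for a simple singularity its intersection numbers are $0$ or $\pm1$ [19]. The nodal cycles are mutually disjoint, so $w$ meets each of them once. It is disjoint from the remaining $v_e$. Since $x(w)\in\mathcal F$, it is the required flow up to sign.

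Finally, perturb the loop around $\varepsilon_*$ so that it lies in $\mathcal B^0$. Its monodromy is $\tau_w$ times a product of powers of the $\tau_{v_e}$ for the remaining nodes. These belong to $\Gamma$, so $\tau_w$ does too. ∎

**Proposition 6.** *Let $\Lambda\subset V$ be a $\Gamma$-invariant lattice with a $\Gamma$-invariant unimodular alternating form $Q$. Then $\mathfrak g$ is simply laced. After a rescaling of $(\Lambda,Q)$ by a homothety of $V$, we have $Q=\pm\langle\,,\rangle$ and $x(\Lambda)=\mathcal F_{\mathbb Z}$, and $\Lambda$ belongs to a finite list of lattices.*

**Proof.** Write $Q(x,y)=\langle x,\mathsf Ry\rangle$. The operator $\mathsf R$ is self-adjoint and commutes with $\Gamma$. By (6), the $v_e$ and the $w$ of Proposition 5 are eigenvectors of $\mathsf R$. Let $\kappa_e$ be the eigenvalue of $v_e$.

Applying $\mathsf R$ to (7) gives another relation among the $v_e$, which must again be of the form (7). So there is an endomorphism of $\mathfrak t_{\mathbb Q}$ having each $\alpha_e$ as an eigenvector with eigenvalue $\kappa_e$. If two independent roots are not orthogonal, their sum or difference is a root, which forces their eigenvalues to agree. The root system is irreducible, so all the $\kappa_e$ equal one number $\kappa$. Each $w$ pairs nontrivially with some $v_e$, so it also has eigenvalue $\kappa$.

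Choose $\rho_e\in\mathbb Q$ such that $\hat v=\rho_ev_e$ is primitive in $\Lambda$, and put $N_e=\kappa\rho_e^2(\alpha_e,\alpha_e)/2$. Then
$$\tau_{v_e}(x)=x+N_e^{-1}Q(x,\hat v)\,\hat v .$$
Since $Q$ is unimodular, $N_e^{-1}$ is an integer.

Next take the cycle $w$ of a pair containing $e$. Then $\tau_w\hat v-\hat v=\pm\rho_ew$ lies in $\Lambda$, so $Q(\rho_ew,\hat v)=\pm N_e$ is an integer. Hence $N_e=\pm1$ for every $e$.

It follows that the ratio of the square lengths of any two roots is the square of a rational number. This excludes the ratios 2 and 3, so $\mathfrak g$ is simply laced.

Now all the $|\rho_e|$ are equal, and we rescale so that $v_e\in\Lambda$ and $\kappa=\pm1$. Every $w$ lies in $\Lambda$, since it equals $\pm(\tau_wv_e-v_e)$ for a suitable $e$. By Proposition 5, the $v_e$ and the $w$ generate a lattice $\Lambda_0$ of full rank. Therefore $Q=\pm\langle\,,\rangle$, and $\Lambda$ lies between $\Lambda_0$ and its dual. This leaves finitely many possibilities.

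Finally, $x(\Lambda)$ is contained in $\mathcal F_{\mathbb Z}$. It contains all pairs and a triangle on each triple of roots, so it equals $\mathcal F_{\mathbb Z}$. ∎

For types $D$ and $E$ we need a further obstruction. The *cycle lattice* of a graph with edge lengths $\ell_i>0$ is its first integral homology with the form $\sum_i\ell_iy_i^2$, where $y_i$ is the coefficient of the edge $i$.

**Proposition 7.** *Let $\mathfrak g$ be of type $D_r$ with $r\geq 4$, or of type $E$, and let $t_e>0$. Then $\mathcal F_{\mathbb Z}$ with the form $\sum t_ex_e^2$ is not isometric to a cycle lattice.*

**Proof.** Suppose that it is, so that $\sum t_ex_e^2=\sum\ell_iy_i^2$ on $\mathcal F_{\mathbb Z}$. Call a vector *$x$-small* if all its $x_e$ are $0$ or $\pm1$, and define *$y$-small* in the same way.

Every class modulo $2\mathcal F_{\mathbb Z}$ contains a $y$-small vector, because the edges with odd coefficient form a union of edge-disjoint circuits. The parities of the $y_i$ are constant on a class, so the $y$-small vectors are exactly those of least norm in their class. An $x$-small vector also has least norm in its class, and is therefore $y$-small.

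If $u,u'$ are elementary flows with disjoint supports, then $u\pm u'$ are $x$-small. Hence
$$y_i(u)\,y_i(u')=0 .\tag{8}$$

We claim that every nonzero $y=y_i$ equals $\pm x_e$ for some $e$. If $y$ is nonzero on a triangle, then by (8) it vanishes on a disjoint triangle with the same roots. The difference of these triangles is a combination of pairs. So in all cases $y(1_e-1_{e'})=1$ for some pair, say with root $\alpha$. By (8), $y$ vanishes on the elementary flows that avoid $e$ and $e'$.

Up to sign, the other elementary flows, apart from this pair, are $1_e+k$ and $1_{e'}+k$. Here $k$ is supported either on a third node with root $\alpha$, or on two nodes whose roots form a subsystem $A_2$ with $\alpha$. The values of $y$ on these two flows differ by 1, so they are $(1,0)$ or $(0,-1)$.

If $k$ and $k'$ have disjoint supports, then (8), applied to $1_e+k$ and $1_{e'}+k'$ and to the flows with $e,e'$ exchanged, shows that the same alternative holds for both. The root $\alpha$ lies in at least two subsystems $A_2$, so any two $k$'s are linked by a chain of disjoint ones. The same alternative therefore holds for all $k$. It gives $y=x_e$ or $y=-x_{e'}$ on all elementary flows, which proves the claim.

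Every $x_e$ occurs in this way. Indeed, a pair and a triangle meeting only at $e$ have scalar product $\pm t_e\neq0$, so some $y_i$ is nonzero on both. Consequently every $y$-small vector is $x$-small, and every class modulo 2 contains an $x$-small vector.

However, the root system contains $D_4$. So it has four mutually orthogonal roots whose sum is twice a root. The corresponding flow is odd on exactly four nodes. An $x$-small vector in its class would be a linear relation among four orthogonal roots, which is impossible. ∎

**Proposition 8.** *Let $\mathfrak g$ be simple, let $m\ge2$, and let the poles $a_k$ and the regular element $L_0$ be arbitrary. For $c$ outside a proper algebraic subset, $M_c$ has a rational separation if and only if $\mathfrak g=\mathfrak{sl}_N$ for some $N$. If $\mathfrak g$ is not of type $A$, the generic unreduced orbit $\mathcal O$ has no rational separation either.*

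**Proof.** For $\mathfrak{sl}_N$, the divisor of poles of the normalized eigenvector is a rational separation [2, 4]. Assume that $\mathfrak g$ is not of type $A$.

We first show that $\pi_1(B_c\cap\mathcal B^0)\to\pi_1(\mathcal B^0)$ is onto for generic $c$. We use Nori's lemma [20, Lemma 1.5]. It concerns a dominant morphism of smooth connected varieties with connected general fibre, whose fibres all have a smooth point outside a subset of codimension two in the base. The lemma says that $\pi_1(\text{general fibre})\to\pi_1(\text{total space})\to\pi_1(\text{base})$ is exact.

The projection $b\mapsto c$ of $\mathcal B^0$ is smooth, with connected fibres and simply connected base. So we need only check that the $c$ with $B_c\cap\mathcal B^0=\emptyset$ form a set of codimension at least two.

Evaluation at $\lambda\neq a_k$ maps $B_c$ onto $\mathbb C^r$. By Sard's theorem, the zeros of $\Delta(b(\lambda))$ away from the $a_k$ are simple for generic $b\in B_c$. So if $B_c$ misses $\mathcal B^0$, every $b\in B_c$ gives a multiple zero at some $a_k$. That condition has codimension two in $\mathcal B$, because $\Delta$ is reduced and the 1-jet of $b$ at $a_k$ is arbitrary. This proves the surjectivity.

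Now suppose that a rational separation exists, and take $U$ and $C_b$ from Proposition 4. The group $\pi_1(U)$ maps onto $\Gamma$. Hence $\Lambda=H^1(C_b,\mathbb Z)$, with its intersection form $Q$, satisfies the hypotheses of Proposition 6. This is already a contradiction for types $B$, $C$, $F$ and $G$.

For types $D$ and $E$, the lattice $\Lambda$ belongs to the finite list of Proposition 6, and $Q=\pm\langle\,,\rangle$. It defines a family of principally polarized abelian varieties over all of $\mathcal B^0$. The period map is algebraic, and the locus of products of Jacobians is closed [21]. So the set $Z_\Lambda\subset\mathcal B^0$ where the fibre is such a product is Zariski closed. It contains $U$, and hence $B_c\cap\mathcal B^0$.

We show that $Z_\Lambda\neq\mathcal B^0$ for every $\Lambda$ in the list. Suppose otherwise, and take a line through $b_0$ that meets $\mathcal B^0$. After a finite base change, the family over this line is the Jacobian of a family of smooth, possibly disconnected, curves with semistable reduction at a point above $b_0$.

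The local monodromy there is $\tau=\prod_e\tau_{v_e}^{t_e}$ with all $t_e>0$. The quadratic form $Q(x,\tau x)$ on $\Lambda$, taken modulo its radical, is therefore $\pm\sum t_ex_e^2$ on $\mathcal F_{\mathbb Z}$. By the Picard–Lefschetz formula for the semistable curve, the same form is, up to sign, that of the cycle lattice of its dual graph. This contradicts Proposition 7.

The finitely many $Z_\Lambda$ are thus proper closed subsets. For generic $c$ none of them contains $B_c\cap\mathcal B^0$, so no rational separation exists. The argument used only the conclusion of Proposition 4, so it also covers the generic orbit $\mathcal O$. ∎

## 6. Conclusion

The Kirillov form of a rational Lax system can be written with one point of the spectral curve per degree of freedom, for every simple Lie algebra. What is special to $\mathfrak{sl}_N$ is that the set of these points can be chosen single-valued. For the other algebras, on generic orbits, the coordinates of Proposition 3 are necessarily multivalued, and changing the curve or the surface cannot remove this. The obstruction lies in the root system: two root lengths for types $B$, $C$, $F$, $G$, and the subsystem $D_4$ for types $D$ and $E$.

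We have not computed the number of branches. Proposition 8 does not cover special orbits or the case $m=1$. Nor does it exclude a polynomial $B$ whose coefficients involve algebraic functions of the Hamiltonians.
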